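\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Rc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Fundamental groups under MCP]{On fundamental groups of manifolds with the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a Riemannian manifold of dimension $n$, the measure contraction property $MCP(K,N)$ with $N>n$ gives no lower bound on the Ricci curvature and does not pass to covering spaces. We show that it still controls the fundamental group. If the diameter is at most $D$ and $N<N_n$, then the number of generators is bounded in terms of $n$, $N$ and $KD^2$. Here $N_n>n$ in every dimension, $N_2=\infty$, and $N_3=5$ is the exponent of the Heisenberg group. The case $N=n$ is a theorem of Kapovitch and Wilking.

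Two constructions complement this result. A closed $3$-manifold whose fundamental group contains a surface group of genus two has metrics with $MCP(0,3+\e)$ for every $\e>0$, so there is no Margulis lemma. For suitable $n$ and $N$, closed $n$-manifolds with $MCP(0,N)$ can require arbitrarily many generators.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on the Ricci curvature have several formulations that make sense on metric measure spaces. Among them are the curvature-dimension condition of \cite{LoVi,St} and the weaker measure contraction property of \cite{St,Oh}. A space with measure $\mu$ satisfies $MCP(0,N)$ if
\[
\mu(U_t)\geq (1-t)^N\mu(U_0)
\]
whenever $U_t$ is obtained by moving a Borel set $U_0$ a fraction $t$ of the way along geodesics towards a point. The condition $MCP(K,N)$ uses the distortion coefficients of a space form instead of $(1-t)^N$.

On a Riemannian $n$-manifold with its volume measure, $MCP(K,n)$ means that $\ric\geq K$. This changes when $N>n$. It was found in \cite{Ri} that the Heisenberg group has left invariant metrics which all satisfy $MCP(0,5)$, while their Ricci curvatures have no common lower bound. In \cite{Le}, Lee obtained $MCP(0,n+2)$ for the corresponding metrics on Sasakian manifolds of dimension $n$, under sign conditions on the Tanaka-Webster curvature (see also \cite{BGKT}). As explained in \cite{Le}, much of the analysis associated with a Ricci bound survives, including doubling, Poincar\'e and Harnack inequalities, and Gaussian heat kernel bounds.

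We ask what survives of the topology. Every closed Riemannian manifold satisfies $MCP(0,N)$ for some $N$, so the question concerns uniform statements. For sectional curvature bounded below and bounded diameter, the number of generators of the fundamental group was bounded in \cite{Gr}. The same bound under a Ricci lower bound is due to Kapovitch and Wilking \cite[Theorem 3]{KaWi}, whose proof uses Cheeger-Colding theory. An effective version for $\ric\geq0$ is in \cite{Xu}, and the extension to RCD spaces is in \cite{SaZa}. These results, like the Betti number bounds in \cite{BeGa}, rely on comparison geometry in a covering space. The measure contraction property only concerns geodesics which are minimizing in the manifold itself, and it need not hold on a cover. It is also known that the topological splitting and maximal diameter theorems fail for general spaces with this property \cite{KeRa}.

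Manifolds below are connected and have no boundary. They carry the Riemannian volume unless a weight is mentioned.

\begin{thm}\label{main}
For each $n\geq2$ there is $N_n\in(n,\infty]$, with $N_2=\infty$ and $N_3=5$, such that the following holds. Let $M$ be a complete Riemannian $n$-manifold satisfying $MCP(K,N)$, where $K\leq0$ and $N<N_n$. Then, for every $o\in M$ and $R>0$, the classes of all loops at $o$ of length at most $R$ lie in a subgroup of $\pi_1(M,o)$ generated by at most $C(n,N,KR^2)$ elements.

In particular, if $M$ has diameter at most $D$, then the number of generators of $\pi_1(M)$ is bounded in terms of $n$, $N$ and $KD^2$.
\end{thm}

No lower bound on the volume is assumed. Taking $N=n$ gives a new proof of the theorem of Kapovitch and Wilking, which needs only Jacobi fields and the area formula.

When $K=0$ the constant does not depend on $R$. This gives the following consequences.

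\begin{cor}[Betti numbers]
If a complete $n$-manifold satisfies $MCP(0,N)$ with $N<N_n$, then its first Betti number over any field is at most $C(n,N)$.
\end{cor}

\begin{cor}[Surfaces]
For all $K$, $N$ and $D$, only finitely many closed surfaces admit a metric with $MCP(K,N)$ and diameter at most $D$. A complete surface with $MCP(0,N)$ has finite topological type.
\end{cor}

One might suspect that, for $N$ near $n$, the manifolds in Theorem \ref{main} are topologically the same as those with a Ricci bound. They are not.

\begin{thm}\label{seifert}
There is a closed $3$-manifold, fibering over the circle with fiber a surface of genus two, which for every $\e>0$ has a Riemannian metric satisfying $MCP(0,3+\e)$.
\end{thm}

The fundamental group of this manifold is not virtually nilpotent. By \cite[Corollary 2]{KaWi}, it does not admit almost non-negative Ricci curvature. Since $MCP(0,N)$ is scale invariant, the Margulis lemma fails under $MCP(0,3+\e)$ for every $\e>0$.

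Some restriction on $N$ is necessary in Theorem \ref{main}.

\begin{thm}\label{large}
There are $n$ and $N$ such that, for every $j$, the manifold
\[
\big(T^3\,\#\,j\,\Real P^3\big)\times T^{n-3}
\]
has a Riemannian metric satisfying $MCP(0,N)$. Its fundamental group needs at least $n+j$ generators.
\end{thm}

The proof of Theorem \ref{main} has three steps. First, for any two points $x$ and $z$, the fundamental group is generated by geodesics from $x$ to $z$ which consist of two minimizing pieces. This is a two-point variant of the short basis of \cite{Gr} and of the halfway lemma of \cite{So}. Second, the average number of these geodesics is an integral of the Jacobian of the exponential map, as in \cite{BeBo}. Although they pass the cut locus, we can estimate this Jacobian by applying the measure contraction property from both ends at the point where the pieces meet. This reduces the theorem to the third step, a bound $Ct^{n-1}$ for the Jacobian along minimizing geodesics of length $t$.

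That Jacobian bound fails for the Heisenberg group, so the value $N_3=5$ is sharp for it. We do not know the optimal exponent in Theorem \ref{main} itself when $n\geq3$. For $n\geq4$ our value of $N_n-n$ is effective but small, and the dimension in Theorem \ref{large} is large.

Section \ref{jacobi} collects the facts about Jacobi fields that we use, and Section \ref{size} contains the Jacobian bound. Theorems \ref{main}, \ref{seifert} and \ref{large} are proved in Sections \ref{proofmain}, \ref{proofseifert} and \ref{prooflarge}. A statement about curves of matrices, on which Section \ref{size} depends, is proved in the appendix.

\section{Jacobi fields and measure contraction}\label{jacobi}

Geodesics have unit speed. Let $\sigma$ be a geodesic in a complete $n$-manifold, and fix a parallel orthonormal frame of its normal bundle. Let $\cA_a(t)$ be the matrix solution of the Jacobi equation with $\cA_a(a)=0$ and $\dot\cA_a(a)=\Id$. Put
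\[
J(a,t)=|\det\cA_a(t)|,\qquad S_a(t)=\dot\cA_a(t)\cA_a(t)^{-1}.
\]
Where it is defined, $S_a(t)$ is symmetric and has trace $\partial_t\log J(a,t)$. The following identities are classical.

\begin{prop}\label{product}
We have $J(a,c)=J(c,a)$. If $a<b<c$ and $\sigma|_{[a,c]}$ has a minimizing lift to the universal cover, then $S_a(b)-S_c(b)\geq0$ and
\[
J(a,c)=J(a,b)\,J(b,c)\,\det\big(S_a(b)-S_c(b)\big).
\]
\end{prop}

\begin{proof}
The matrix $\dot\cA_c^T\cA_a-\cA_c^T\dot\cA_a$ is constant. Its values at $c$, $a$ and $b$ are
\[
\cA_a(c),\qquad -\cA_c(a)^T,\qquad \cA_c(b)^T\big(S_c(b)-S_a(b)\big)\cA_a(b).
\]
This gives both identities. The number $\left<(S_a(b)-S_c(b))v,v\right>$ is the index form of the broken Jacobi field which vanishes at $a$ and $c$ and equals $v$ at $b$. It is therefore non-negative.
\end{proof}

On a manifold, $MCP(K,N)$ is equivalent to the Laplacian comparison inequality with parameters $K$ and $N$ for distance functions, away from the cut locus (see for instance \cite[Section 2]{RiZh}). Let $K\leq0$ and $\mu=\sqrt{(N-1)|K|}$. Since $x\coth x\leq1+x$, it follows that
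\begin{equation}\label{mcp}
\max\{\tr S_a(b),\,-\tr S_b(a)\}\leq\frac{N-1}{b-a}+\mu
\end{equation}
whenever $\sigma|_{[a,b]}$ is minimizing and its endpoints are not conjugate. The two entries on the left are $\partial_b\log J(a,b)$ and $-\partial_a\log J(a,b)$.

For the examples it is convenient to use the index form $\mathcal I$. For $\sigma:[0,t]\to M$, let
\[
H(\sigma)=\inf\sum_{i=1}^{n-1}\mathcal I(W_i,W_i),
\]
where the $W_i$ are normal fields which vanish at $0$ and are orthonormal at $t$. This quantity is upper semicontinuous in $\sigma$, and $H(\sigma)\leq H(\sigma|_{[a,t]})$ for $0<a<t$. If $\sigma$ is minimizing, then $H(\sigma)=\tr S_0(t)$, unless the endpoints are conjugate, in which case $H(\sigma)=-\infty$. For a smooth function $w>0$, let
\[
H_w(\sigma)=H(\sigma)+(\log w\circ\sigma)'(t).
\]
The measure $w\,\vol$ satisfies $MCP(0,N)$ if and only if $tH_w(\sigma)\leq N-1$ for every minimizing geodesic $\sigma$ of length $t$.

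\section{On the size of the Jacobian}\label{size}

Let $P$ be a continuous curve of positive definite $k\times k$ matrices on a compact interval $I$. We write $P_E$ for its mean value over an interval $E\subset I$. We call $P$ \emph{$\kappa$-admissible} if
\begin{equation}\label{adm}
\tr\big(P(t)P_E^{-1}\big)\leq\kappa
\end{equation}
whenever $t$ is an endpoint of $E$. This is a matrix reverse H\"older condition. The mean value of the left side over $t\in E$ is $k$.

\begin{prop}\label{matrix}
There are $\kappa_k\in(k,\infty]$, with $\kappa_1=\infty$ and $\kappa_2=4$, such that every $\kappa$-admissible curve with $\kappa<\kappa_k$ satisfies
\[
\max_{t\in I}\det P(t)\geq c\det P_I
\]
for a constant $c=c(k,\kappa)>0$.
\end{prop}

The proof is given in the appendix. We define $N_n=\kappa_{n-1}+1$.

\begin{prop}\label{bound}
Let $M$ be as in Theorem \ref{main}. There is $\Lambda=\Lambda(n,N,KR^2)$ such that
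\[
J(0,L)\leq\Lambda L^{n-1}
\]
along every minimizing geodesic of length $L\leq3R$.
\end{prop}

\begin{proof}
Let $U=\cA_0$ and $\beta=3(N-1)/L+\mu$. For $t\in[L/3,2L/3]$, Proposition \ref{product} and (\ref{mcp}) give
\begin{equation}\label{middle}
-\beta\leq\tr S_L(t)\leq\tr S_0(t)=\frac{d}{dt}\log\det U(t)\leq\beta.
\end{equation}
Let $P=(U^TU)^{-1}$. Reduction of order gives $\cA_a(b)=U(b)\big(\int_a^bP\big)U(a)^T$, so
\begin{equation}\label{gram}
J(a,b)=\det U(a)\,\det U(b)\,\det\int_a^bP.
\end{equation}

Let $I=[L/2,L/2+\vartheta L]$ with $0<\vartheta\leq1/6$. Take logarithmic derivatives of (\ref{gram}) in $a$ and in $b$, and use (\ref{mcp}) and (\ref{middle}). It follows that $P|_I$ is $\kappa$-admissible for every
\[
\kappa\geq N-1+\vartheta L(\mu+\beta).
\]
Fix $\kappa\in(N-1,\kappa_{n-1})$. Since $L(\mu+\beta)\leq3(N-1)+6\mu R$, we can choose a suitable $\vartheta$ depending only on $n$, $N$ and $KR^2$.

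By Proposition \ref{matrix}, there is $t\in I$ with $\det P_I\leq c^{-1}(\det U(t))^{-2}$. Writing $I=[a,b]$, we obtain from (\ref{middle}) and (\ref{gram})
\[
J(a,b)\leq c^{-1}e^{\beta L}(\vartheta L)^{n-1}.
\]
Finally, integrating (\ref{mcp}) in each endpoint gives $J(0,L)\leq e^{\mu L}\vartheta^{1-N}J(a,b)$.
\end{proof}

For $K=0$, the proposition implies that balls of radius $r$ have volume at most $Cr^n$. The left invariant metrics on the three dimensional Heisenberg group satisfy $MCP(0,5)$ and have volume growth of order $r^4$. So Proposition \ref{bound} is false for $n=3$ and $N=5$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\tilde M$ be the universal cover and $\Gamma$ its deck group. Let $x$ and $z$ be distinct points of the ball $B=B_o(R)$. An \emph{edge} is a pair $(\tilde x,\tilde z)$ of lifts of $x$ and $z$, and its length is $d(\tilde x,\tilde z)$. It is \emph{reducible} if there are lifts $\tilde x'$ and $\tilde z'$ such that the three edges
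\[
(\tilde x,\tilde z'),\qquad(\tilde x',\tilde z'),\qquad(\tilde x',\tilde z)
\]
are all strictly shorter. Let $m(x,z)$ be the number of $\Gamma$-orbits of irreducible edges of length at most $3R$.

\begin{prop}\label{generate}
The classes of loops at $o$ of length at most $R$ lie in a subgroup generated by at most $m(x,z)$ elements.
\end{prop}

\begin{proof}
Consider the graph whose vertices are the lifts of $x$ and $z$, and whose edges are the irreducible edges of length at most $3R$. Only finitely many edge lengths are at most $3R$. By induction on the length, the two ends of any edge of length at most $3R$ lie in one component of this graph.

Fix a lift $\tilde o$, and lifts $\tilde x$ and $\tilde z$ within distance $R$ of it. If $\gamma\in\Gamma$ moves $\tilde o$ by at most $R$, then $d(\tilde x,\tilde z)\leq2R$ and $d(\gamma\tilde x,\tilde z)\leq3R$. So $\gamma$ stabilizes the component containing $\tilde x$. The stabilizer acts freely on this component, and the quotient is a graph with at most $m(x,z)$ edges. Hence the stabilizer is a quotient of a free group of rank at most $m(x,z)$.
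\end{proof}

Let $\sigma:[0,t]\to M$ be a geodesic, and let $c$ be the cut time of its initial direction. We call $\sigma$ \emph{counted} if $t\leq3R$, its lift to $\tilde M$ is minimizing, and one of the following holds:
\begin{enumerate}
\item $t\leq c$,
\item $c<t\leq2c$ and $\sigma|_{[c,t]}$ is minimizing in $M$.
\end{enumerate}
Let $m^+(x,z)$ be the number of counted geodesics from $x$ to $z$.

\begin{prop}\label{twopieces}
$m(x,z)\leq m^+(x,z)+m^+(z,x)$.
\end{prop}

\begin{proof}
Let $(\tilde x,\tilde z)$ be an irreducible edge of length $t\leq3R$. Let $\tilde\sigma$ be a minimizing geodesic from $\tilde x$ to $\tilde z$, and let $\sigma$ be its projection. Let $t_1\leq t$ be the largest time such that $\sigma|_{[0,t_1]}$ is minimizing in $M$. Let $t_2\geq0$ be the smallest time such that $\sigma|_{[t_2,t]}$ is minimizing in $M$.

Suppose that $t_1<u<t_2$ for some $u$. Then there are lifts $\tilde x'$ and $\tilde z'$ with
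\[
d(\tilde x',\tilde\sigma(u))<u,\qquad d(\tilde\sigma(u),\tilde z')<t-u.
\]
By the triangle inequality, the edge is reducible. Therefore $t_2\leq t_1$.

If $t_1\geq t/2$, then $\sigma$ is counted. Otherwise $t_2<t/2$, and the reverse of $\sigma$ is counted. Different orbits of edges give different homotopy classes of paths, and hence different geodesics.
\end{proof}

Let $N'=N+4\mu R$. For $b-a\leq4R$, the right side of (\ref{mcp}) is at most $(N'-1)/(b-a)$.

\begin{prop}\label{count}
Let $\Lambda$ be as in Proposition \ref{bound}, and let $q=\frac{N'-1}{n-1}$. Then
\[
\int_Mm^+(x,z)\,d\vol(z)\leq\big(1+N'\Lambda(2q)^{n-1}\big)\vol(B_x(3R)).
\]
\end{prop}

\begin{proof}
By the area formula for $\exp_x$, the left side is the integral of $J(0,t)\,dt\,dv$ over the unit vectors $v$ and times $t$ which define counted geodesics. Those of type (1) contribute $\vol(B_x(3R))$.

Let $\sigma$ be of type (2). Its lift is minimizing, so the endpoints of its proper subsegments are not conjugate. Both pieces of $\sigma$ are minimizing in $M$. So (\ref{mcp}) applies to each of them at the point $\sigma(c)$, and gives
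\[
\tr\big(S_0(c)-S_t(c)\big)\leq(N'-1)\Big(\frac1c+\frac1{t-c}\Big)\leq\frac{2(N'-1)}{t-c}.
\]
The matrix on the left is non-negative by Proposition \ref{product}. We can therefore bound its determinant by its trace, and obtain
\[
J(0,t)\leq J(0,c)\,J(c,t)\Big(\frac{2q}{t-c}\Big)^{n-1}\leq\Lambda(2q)^{n-1}J(0,c).
\]

For fixed $v$, the times $t$ of type (2) lie in an interval of length $c$, and they occur only if $c<3R$. Since $J(0,u)/u^{N'-1}$ is non-increasing on $(0,c]$,
\[
c\,J(0,c)\leq N'\int_0^cJ(0,u)\,du.
\]
Integration over $v$ finishes the proof.
\end{proof}

For $x\in B$ we have $\vol(B_x(3R))\leq\vol(B_o(4R))\leq4^{N'}\vol(B)$. By Propositions \ref{twopieces} and \ref{count}, there are distinct points $x,z\in B$ with
\[
m(x,z)\leq2\cdot4^{N'}\big(1+N'\Lambda(2q)^{n-1}\big).
\]
The first assertion of Theorem \ref{main} now follows from Proposition \ref{generate}. If the diameter is at most $D$, then loops of length at most $3D$ generate $\pi_1(M,o)$. This gives the second assertion.

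\section{Proof of Theorem \ref{seifert}}\label{proofseifert}

Both examples are obtained by collapsing flat fibers. Let $(B,g)$ be a closed manifold, and let $G(x)$ be an inner product on $\Real^q$ which depends smoothly on $x\in B$. Let $\iota$ be an isometry of $B$ of finite order with $G\circ\iota=G$. Give $X=B\times\Real^q$ the metric $g+G$. Let $X_i$ be its quotient by the group generated by $(x,y)\mapsto(\iota(x),y+e_1/i)$ and the translations by $e_2/i,\dots,e_q/i$.

\begin{prop}\label{collapse}
Let $w=\sqrt{\det G}$ and $N\geq\dim X$. Assume that
\begin{equation}\label{criterion}
tH_w(\gamma)+t\,\tr\left(G^{-1}(\gamma(t))\Big(\int_0^tG^{-1}(\gamma(u))\,du\Big)^{-1}\right)\leq N-1
\end{equation}
for every geodesic $\gamma:[0,t]\to B$ whose projection to $B/\left<\iota\right>$ is minimizing. Then, for each $\e>0$, the manifold $X_i$ satisfies $MCP(0,N+\e)$ for all large $i$.
\end{prop}

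\begin{proof}
Suppose not. Along a subsequence, there are minimizing geodesics in $X_i$, of length $t_i$, whose lifts $\sigma_i$ to $X$ satisfy $t_iH(\sigma_i)>N-1+\e$. Since $X$ has bounded curvature and $N\geq\dim X$, the $t_i$ stay away from $0$. After translating, we may assume that $\sigma_i$ converges to a geodesic $\sigma$ of length $t>0$. By upper semicontinuity, $tH(\sigma)\geq N-1+\e$.

The fibers of $X_i\to B/\left<\iota\right>$ have diameter tending to $0$. So $t$ equals the distance between the projections of the endpoints of $\sigma$. It follows that $\sigma=(\gamma,y_0)$, where $y_0$ is constant and $\gamma$ is as in the statement.

We estimate $H(\sigma)$ with two kinds of fields. The submanifold $B\times\{y_0\}$ is totally geodesic, so fields tangent to it contribute $H(\gamma)$. A geodesic of $X$ satisfies $\dot y=G^{-1}p$ with $p$ constant, and $p$ enters the equation for $x$ quadratically. So the vertical fields $u\mapsto\big(\int_0^uG^{-1}\big)p$ are Jacobi fields along $\sigma$. They contribute the logarithmic derivative of the volume $w\det\int_0^uG^{-1}$ that they span. Hence $tH(\sigma)$ is at most the left side of (\ref{criterion}), a contradiction.
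\end{proof}

In the rest of this section, $b>0$ is small, and $c$ and $C$ denote positive absolute constants.

\subsection*{The base}
Take the double of an equilateral triangle of side $3$. It is a flat sphere with three cone points of angle $2\pi/3$. We change these angles to $2\pi/5$, slowly over many scales.

Fix a smooth even function $\chi$ which is non-increasing on $[0,\infty)$ and satisfies $\chi(0)=1/5$, $\chi=1/6$ on $[4,\infty)$, and $\chi'(x)\leq-cx$ on $[0,3]$. If $s>0$ is small enough in terms of $b$, there is a smooth function $f$ with $f(0)=0$ and
\[
f'(r)=\chi(r/s)\ \text{ on }[0,4s],\qquad 0\leq rf''\leq b^2\ \text{ on }[4s,\tfrac12],\qquad f'=\tfrac13\ \text{ on }[\tfrac12,1].
\]
Note that $1/6\leq f'\leq1/3$. Replace a disc around each cone point by the disc $r\leq1$ with metric $dr^2+f^2d\theta^2$, $\theta\in\Real/2\pi\Z$. Call the result $O$.

The cyclic cover $\Sigma\to O$ of degree $5$, branched at the cone points with monodromies $1$, $1$ and $3$, is a smooth Riemannian surface of genus two. Let $\iota$ generate its deck group.

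Let $\rho$ be a function on $O$, smooth on $\Sigma$, which equals $\sqrt{r^2+s^2}$ for $r\leq1/2$, takes values in $[1/2,1]$ elsewhere, and satisfies $|\nabla\rho|\leq C$. The Gauss curvature $\mathcal K$ satisfies
\begin{equation}\label{gauss}
\mathcal K\geq-Cb^2/\rho^2\ \text{ everywhere},\qquad \mathcal K\geq c/s^2\ \text{ for }r\leq3s.
\end{equation}

We apply Proposition \ref{collapse} with $B=\Sigma$, $q=1$, $G=w^2$ and $w=\rho^b$. Each $X_i$ is diffeomorphic to the mapping torus of $\iota$. It remains to show that the left side $\Xi$ of (\ref{criterion}) is at most $2+Cb$.

\subsection*{Minimizing geodesics}
Let $\gamma:[0,t]\to O$ be minimizing. It has no cone point in its interior. We claim that there is an absolute constant $\lambda_0\geq2$ with the following property. If $u\geq\lambda_0\rho(\gamma(u))$, then $\gamma(u)$ lies in one of the discs $r\leq1/16$, and
\begin{equation}\label{inward}
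r(\gamma(u))=0\quad\text{or}\quad\dot r(u)\leq-1/4.
\end{equation}

The first assertion holds for large $\lambda_0$ because the diameter of $O$ is bounded. Suppose that $r_1=r(\gamma(u))>0$. For large $\lambda_0$, the geodesic starts outside the circle $r=8r_1$. Consider its part between the last crossing of this circle and the time $u$.

We may assume that $\dot\theta\geq0$, and write $f\dot\theta=\cos\omega$ and $\dot r=-\sin\omega$ with $|\omega|\leq\pi/2$. Then $f\cos\omega$ is constant and $\dot\omega=-f'\dot\theta$. At the crossing, $\omega\geq0$ and $\cos\omega\leq f(r_1)/f(8r_1)\leq1/4$, so $\omega\geq5\pi/12$. By minimality, $\theta$ changes by at most $\pi$. So $\omega$ decreases by at most $\pi/3$, and $\omega(u)\geq\pi/12$. This proves (\ref{inward}).

Let $y=\gamma(t)$. Applying the claim to $\gamma$ and to its reverse, we find that $\lambda_0\rho(\gamma(u))\geq\min\{u,t-u\}$. Since $\rho$ is $C$-Lipschitz, this gives
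\begin{equation}\label{away}
\rho(\gamma(u))\geq c\min\{u,\ t-u+\rho(y)\}.
\end{equation}

\subsection*{The estimate}
Let $\lambda=t/\rho(y)$. The test field of length $u/t$, together with (\ref{gauss}) and (\ref{away}), gives
\[
tH(\gamma)\leq1-t\int_0^t\frac{u^2}{t^2}\,\mathcal K\,du\leq1+Cb^2(1+\lambda).
\]
If $\lambda\geq\lambda_0$ and $r(y)\leq s$, then the interval $[t-s,t]$ improves this bound by the term $-c\lambda$, because of the second inequality in (\ref{gauss}).

Along $\gamma$ we have $\rho\leq(1+C\lambda)\rho(y)$. Therefore
\[
\frac{t\,w(y)^{-2}}{\int_0^tw^{-2}\,du}\leq(1+C\lambda)^{2b}\leq1+4b\sqrt{1+C\lambda}.
\]

The remaining term of $\Xi$ is $t\dot w/w$, which is always at most $Cb\lambda$. So $\Xi\leq2+Cb$ if $\lambda\leq\lambda_0$.

Let $\lambda\geq\lambda_0$. By (\ref{inward}), $t\dot w/w\leq0$, and $t\dot w/w\leq-b\lambda/6$ if $r(y)\geq s$. If $r(y)\leq s$, we use the term $-c\lambda$ instead. In both cases, for small $b$,
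\[
\Xi\leq2+Cb^2(1+\lambda)+4b\sqrt{1+C\lambda}-\frac{b\lambda}{6}\leq2+Cb.
\]
This proves Theorem \ref{seifert}.

\section{Proof of Theorem \ref{large}}\label{prooflarge}

We first construct weighted examples. We then turn the weight into Riemannian volume by means of a metric of Heisenberg type.

\begin{prop}\label{weighted}
There is $N_0$ such that, for every $j$, the manifold $B=T^3\#j\,\Real P^3$ has a metric and a smooth weight $w>0$ for which $w\,\vol$ satisfies $MCP(0,N_0)$.
\end{prop}

\begin{proof}
Start with a flat torus which contains $j$ disjoint closed Euclidean unit balls. In each ball we use a metric $dr^2+f(r)^2g_{S^2}$ and a weight $w=h(r)^m$, where $m\geq96$ is an absolute constant fixed in Step 3. Outside the balls, $h=1$. All the metrics below have diameter at most a number $D$ which depends only on the torus and the balls.

Let $\ric_w=\ric-m\,h^{-1}\nabla^2h$. Its radial and tangential eigenvalues are
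\begin{equation}\label{eigen}
-2\frac{f''}{f}-m\frac{h''}{h},\qquad \frac{1-f'^2}{f^2}-\frac{f''}{f}-m\frac{f'h'}{fh}.
\end{equation}

\emph{Step 1: horns.} Here the weight pays for a sharp tip, an idea taken from \cite{HuNaWa}. Let $\varphi:[0,\infty)\to[0,1]$ be smooth and non-decreasing, with $0<\varphi(\psi)\leq\psi/(m+14)$ for $\psi>0$, and $\varphi(\psi)=1$ for large $\psi$. On $(0,1]$, let
\[
r\psi'=-3\varphi(\psi),\quad\psi(1)>0,\qquad f=re^{-\psi},\qquad \frac{rh'}{h}=\frac{\varphi(\psi)}2,\quad h(1)=1.
\]
Then $rf'/f=1+3\varphi$. Since $\varphi(\psi(r))$ is non-increasing in $r$, we have $r^2f''/f\leq12\varphi$ and $r^2h''/h\leq-\varphi/4$. After multiplication by $r^2$, the two numbers in (\ref{eigen}) are at least
\[
\Big(\frac m4-24\Big)\varphi\geq0,\qquad e^{2\psi}-1-(27+2m)\varphi\geq0.
\]

As $\psi(1)\to0$, the functions $\psi$ and $\log h$ tend to $0$ smoothly on $[1/2,1]$. So we can cut them off there and obtain $\ric_w\geq-D^{-2}$. For small $r$ we have $f=Ar^4$ and $h=A'r^{1/2}$, where $A$ and $A'$ are positive constants.

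\emph{Step 2: caps.} Let $\delta>0$ be a small absolute constant. Choose $R$ such that the last formulas hold for $r\leq2R$ and $AR^3\leq\delta$. Let $0<\ell\leq1/D$ be small, and let $\rho=\sqrt{r^2+\ell^4}$. On $[0,R]$, redefine
\[
f=A\Big(\rho^4+\frac{\ell^5}{\rho}\Big),\qquad h=A'\rho^{1/2}.
\]
On $[R,2R]$, interpolate with the old functions using a fixed cut-off. Identify antipodal points of the sphere $r=0$. Since $f$ and $h$ are even in $r$, we get a smooth metric and a smooth weight on $B$.

Let $Z$ be the union of the sets $r\leq R/10$. For small $\ell$ we still have $\ric_w\geq-D^{-2}$ outside $Z$. On $[0,R]$ we have
\begin{equation}\label{thin}
f\leq2\delta\rho,\qquad\frac{|f'|}{f}\leq\frac{4r}{\rho^2},\qquad\frac{w'}{w}=\frac{mr}{2\rho^2},\qquad\ric\geq-\frac{C}{\rho^2}.
\end{equation}
Here and below, $c$ and $C$ are absolute constants independent of $m$, while $C_m$ depends only on $m$.

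\emph{Step 3: geodesics ending in $Z$.} Let $\gamma$ be a minimizing geodesic of length $t$ which ends at $y\in Z$. We claim that $H_w(\gamma)\leq C_m/t$. Outside integrals, $r$, $\rho$ and $f$ now denote the values at $y$. If $t\leq10\rho$, the claim follows from (\ref{thin}) and Laplacian comparison on the final segment of length $\min\{t,\rho/2\}$.

Let $t>10\rho$. Let $\gamma_0$ be the longest final segment of $\gamma$ on which the radial coordinate is at most $R$, and let $r_0$ be this coordinate at its initial point. Either $r_0=R$, or $\gamma_0=\gamma$ and $t\leq|r_0-r|+\pi f\leq r_0+2\rho$. Hence
\[
r_0\geq\min\{R,t/2\}\geq5\rho.
\]

Let $\tau=\int_{\gamma_0}f^{-2}du$ and $\tau_0=\int_r^{r_0}f^{-2}dr$, so that $\tau\geq\tau_0$. We have
\begin{equation}\label{tau}
f^2\tau_0\geq c\rho,\qquad\text{and}\qquad f^2\tau_0\geq ct\ \text{ if }r\leq\ell^2.
\end{equation}
The first inequality follows by integrating over $[r,r+\rho]$. For the second, note that $f\geq cA\ell^3$ at $y$. The warping function is at most $CA\ell^3$ on $[0,2\ell]$ and at most $CA\ell^4$ on $[\ell,2\ell]$. If $r_0\leq2\ell$, this gives $f^2\tau_0\geq c(r_0-r)\geq ct$. If $r_0>2\ell$, it gives $f^2\tau_0\geq c/\ell\geq cD\geq ct$.

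Lift $\gamma_0$ to $[-R,R]\times S^2$. Its projection to $S^2$ moves along a great circle, with angle $\theta$. The quantity $f^2\dot\theta$ is constant along $\gamma_0$, and $\theta$ changes by at most $\pi$ by minimality. So $|f^2\dot\theta|\leq\pi/\tau$. By (\ref{thin}) and (\ref{tau}), the tangential speed is at most $C\delta$ on the final segment of length $\rho/2$. In particular, $|\dot r|\geq0.9$ there.

We use two test fields along $\gamma_0$. The first is built from the Killing field $V_1=\partial_\theta$. For the second, let $e$ be the unit normal of the totally geodesic surface over the great circle, and let $V_2$ be $e$ times the warping function. The field $V_1$ is a Jacobi field, and the Jacobi operator sends $V_2$ to $\dot\theta^2V_2$. Let $\zeta$ increase from $0$ to $1$ along $\gamma_0$, with derivative $|V_i|^{-2}/\tau$. Integration by parts gives
\[
\mathcal I(\zeta V_i,\zeta V_i)\leq f\dot f+\frac1\tau,\qquad i=1,2.
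\]
Passing to normal components does not increase the index form. At $y$ these components are orthogonal and have lengths $f|\dot r|$ and $f$. Since $1+\dot r^{-2}\leq3$, we obtain
\begin{equation}\label{Hw}
H_w(\gamma)\leq\Big(12+\frac m2\dot r\Big)\frac r{\rho^2}+\frac3{f^2\tau_0}.
\end{equation}

Suppose that $\dot r<0$ at $y$. If $r\geq\ell^2$, then $r\geq\rho/\sqrt2$. By (\ref{tau}), we can fix $m$ so large that (\ref{Hw}) gives $H_w(\gamma)\leq0$ in this case. If $r\leq\ell^2$, then (\ref{tau}) and (\ref{Hw}) give $H_w(\gamma)\leq C/t$.

Suppose that $\dot r>0$ at $y$. Then $\gamma_0$ moves outwards during the last $\min\{r,\rho/2\}$ units of time. So its length is at least $r_0-r+\min\{r,\rho/2\}$. On the other hand, its endpoints can be joined by a path which is monotone in the radial coordinate and turns through an angle at most $\pi$, at a rate proportional to the inverse square of the warping function. This path has length at most $r_0-r+\pi^2/(2\tau_0)$. Hence
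\[
\min\{r,\rho/2\}\leq\frac{\pi^2}{2\tau_0}\leq C\delta^2\rho.
\]
For small $\delta$, the minimum equals $r$, and so $r\leq\ell^2$. The second inequality in (\ref{tau}) now gives $r\leq Cf^2/t\leq C\rho^2/t$. The claim follows from (\ref{Hw}).

\emph{Step 4: the other geodesics.} Along a minimizing geodesic $\gamma$, the function $F(u)=H_w(\gamma|_{[0,u]})$ satisfies the Riccati inequality
\[
\dot F+\frac{F^2}{m+2}\leq-\ric_w(\dot\gamma,\dot\gamma).
\]
The right side is at most $D^{-2}$ outside $Z$. We may assume that $C_m\geq2(m+2)$. Then $C_m/u$ is a supersolution for $u\leq D$. It bounds $F$ near $u=0$, and by Step 3 it bounds $F$ whenever $\gamma(u)\in Z$. So it bounds $F$ for all $u$, and we can take $N_0=C_m+1$.
\end{proof}

Theorem \ref{large} follows from Proposition \ref{weighted} and the next statement, since the first homology with coefficients in $\Z/2$ of the manifold in the theorem has dimension $n+j$.

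\begin{prop}\label{remove}
For each $N_0$ there are $q$ and $N$ with the following property. If $B$ is a closed Riemannian manifold, $w>0$ is smooth, and $w\,\vol$ satisfies $MCP(0,N_0)$, then $B\times T^q$ has a Riemannian metric whose volume satisfies $MCP(0,N)$.
\end{prop}

\begin{proof}
The space $B$ is doubling, with a constant depending only on $N_0$. By Assouad's theorem \cite{As}, there are $p$ and $L$, depending only on $N_0$, and a map $\Phi_0:B\to\Real^p$ with
\[
d(x,x')^{1/2}\leq|\Phi_0(x)-\Phi_0(x')|\leq L\,d(x,x')^{1/2}.
\]
Let $\eta>0$ be small, let $\eta_0=\eta/\max w$, and choose a smooth map $\Phi$ with $|\Phi-\Phi_0|\leq\eta_0$. Let $q=p+1$. On $\Real^p\times\Real$, with coordinates $(y,z)$, put
\[
G=|dy|^2+\frac{w^2}{\eta^2}\big(dz-\Phi\cdot dy\big)^2.
\]
This imitates the metrics of \cite{Ri,Le}, except that the long direction has the variable length $w/\eta$. Note that $\sqrt{\det G}=w/\eta$.

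Let $\gamma$ be a minimizing geodesic of length $t$ ending at $x$. A bar denotes the mean value along $\gamma$. On covectors $(\xi,\lambda)$, the form $G^{-1}$ equals $|\xi+\lambda\Phi|^2+\eta^2w^{-2}\lambda^2$. After the substitution $\xi\mapsto\xi-\lambda\bar\Phi$, its mean value is diagonal. So the second term of (\ref{criterion}) equals
\[
p+\frac{|\Phi(x)-\bar\Phi|^2+\eta^2w(x)^{-2}}{V},\qquad V=\overline{|\Phi-\bar\Phi|^2}+\eta^2\,\overline{w^{-2}}.
\]
A quotient of this kind is made unbounded in \cite{RiZh}. Here we show that it is bounded.

The variance of $\Phi_0$ along $\gamma$ is at least $\frac1{2t^2}\int_0^t\!\int_0^t|u-u'|\,du\,du'=t/6$. Since $|\Phi-\Phi_0|\leq\eta_0$ and $\eta_0^2\leq\eta^2\overline{w^{-2}}$, it follows that $t\leq12V$. Hence
\[
|\Phi(x)-\bar\Phi|^2\leq(L\sqrt t+2\eta_0)^2\leq(24L^2+8)V.
\]

Choose $t_0>0$ such that $w^2$ changes by at most a factor $2$ over distances at most $t_0$. If $t\leq t_0$, then $\eta^2w(x)^{-2}\leq2V$. If $t\geq t_0$, the same holds for small $\eta$, because $V\geq t_0/12$.

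So the left side of (\ref{criterion}) is at most $N_0+p+24L^2+9$. Proposition \ref{collapse}, with $\iota$ the identity, completes the proof.
\end{proof}

\section{Appendix}

We prove Proposition \ref{matrix}. The case $k=1$ is trivial. Both admissibility and the conclusion are invariant under affine changes of the parameter and under $P\mapsto T^TPT$, where $T$ is a constant invertible matrix.

Since matrix inversion is convex, splitting $E$ at $t$ shows that (\ref{adm}) holds for all $t\in E$. In particular,
\begin{equation}\label{sup}
P(t)\leq\kappa P_E\qquad\text{for }t\in E.
\end{equation}
Let $E\subset E'$ be intervals. Integrating (\ref{adm}) and (\ref{sup}) with respect to each endpoint in turn, we obtain
\begin{equation}\label{double}
\det P_{E'}\leq\Big(\frac{|E'|}{|E|}\Big)^{\kappa-k}\det P_E,\qquad P_{E'}\leq\Big(\frac{|E'|}{|E|}\Big)^{\kappa-1}P_E.
\end{equation}

\begin{proof}[Proof that one can take $\kappa_k>k$]
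Let $\kappa=k+\e$ with $0<\e\leq1$, and let $m=\frac{k(k+1)}2+1$. Normalize so that $I=[0,1]$ and $P_I=\Id$. Suppose that $\det P(t)<4^{-m}$ for all $t$. We show that $\e$ is bounded below in terms of $k$.

For each $t$ which is not a dyadic rational, let $Q_0(t)=I$. For $1\leq i\leq m$, let $Q_i(t)$ be the largest dyadic subinterval of $Q_{i-1}(t)$ which contains $t$ and satisfies
\[
\det P_{Q_i(t)}\leq\tfrac12\det P_{Q_{i-1}(t)}.
\]
Write $P_i=P_{Q_i(t)}$. By maximality and (\ref{double}), $\det P_i\geq\frac14\det P_{i-1}$. So $\det P_i\geq4^{-i}$, and our assumption shows that all these intervals exist. For each $i$, the intervals $Q_i(t)$ form a partition of $I$ which refines the previous one.

For $0\leq i\leq j\leq m$, let $X_{ij}(t)=\tr(P_jP_i^{-1})-k$. This function has integral $0$, and it is at most $\e$ by (\ref{adm}). So $\int|X_{ij}|\leq2\e$. We can therefore fix $t$ such that $|X_{ij}(t)|\leq m(m+1)\e$ for all $i\leq j$.

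Consider the $m\times m$ matrix
\[
Y_{ij}=\tr\big((P_j-P_{j-1})P_i^{-1}\big),\qquad1\leq i,j\leq m.
\]
It is singular, because the symmetric $k\times k$ matrices form a space of dimension $m-1$. Its entries are bounded in terms of $k$, because $P_i\leq\kappa\Id$ and $\det P_i\geq4^{-m}$. For $i<j$ we have $|Y_{ij}|=|X_{ij}-X_{i,j-1}|\leq2m(m+1)\e$. By the inequality of arithmetic and geometric means,
\[
Y_{ii}=k-\tr(P_{i-1}P_i^{-1})\leq k(1-2^{1/k})<0.
\]
These properties are incompatible when $\e$ is small in terms of $k$.
\end{proof}

\begin{proof}[Proof that one can take $\kappa_2=4$]
Let $2<\kappa<4$. Suppose that there is a sequence of $\kappa$-admissible curves with $\max\det P/\det P_I\to0$. We omit the index, and $o(1)$ refers to this sequence. Let $a=P_{11}$.

\emph{Step 1: normalization.} Choose $\alpha\to0^+$ so slowly that
\[
\kappa^{1/\alpha}\max\det P/\det P_I\to0.
\]
Let $I'$ maximize $a_E(\det P_E)^\alpha$ among all subintervals $E\subset I$, points included. By (\ref{sup}), $a_{I'}\leq\kappa a_I$, so $\det P_{I'}\geq\kappa^{-1/\alpha}\det P_I$. Thus $I'$ is not a point, and we may replace $I$ by $I'$. After a congruence by an upper triangular matrix, which multiplies $a$ by a constant, we have
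\begin{equation}\label{normal}
I=[0,1],\qquad P_I=\Id,\qquad\max\det P\to0,\qquad a_E\leq(\det P_E)^{-\alpha}.
\end{equation}
Note that $P\leq\kappa\Id$.

Choose $\eta\to0$ with $\eta>\max\det P$ and $\eta^\alpha\to1$. The maximal dyadic intervals $Q$ with $\det P_Q\leq\eta$ form a finite partition of $I$. We call them cells. By (\ref{double}), $\det P_Q\geq\eta/4$, and so $a_Q\leq1+o(1)$ by (\ref{normal}). The mean value of $a$ is $1$. Hence $a_Q=1+o(1)$ uniformly, except on cells of total length $o(1)$. We call the exceptional cells bad and the others good.

For a good cell, let $\phi_Q=(P_Q)_{12}/a_Q$. For $y\in\Real$, let
\[
g_y=y^2P_{11}-2yP_{12}+P_{22}.
\]
The mean value of $g_y$ over a good cell is
\begin{equation}\label{cell}
a_Q(y-\phi_Q)^2+\frac{\det P_Q}{a_Q}=(y-\phi_Q)^2+o(1).
\end{equation}

Along a subsequence, the measures $\sum_{\text{good}}|Q|\,\delta_{\phi_Q}$ converge to a probability measure $\nu$. Since $\int g_y=1+y^2$, it has mean $0$ and variance $1$. Each point $\phi$ of its support satisfies $(y-\phi)^2\leq\kappa(1+y^2)$ for all $y$. Taking $y=-1/\phi$ when $\phi\neq0$, we obtain
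\begin{equation}\label{support}
\phi^2\leq\kappa-1\qquad\text{on the support of }\nu.
\end{equation}

\emph{Step 2: an inequality for $\nu$.} Let $x<y$ satisfy $\nu((-\infty,x))>0$ and $\nu(\{x\})=0$. We claim that
\begin{equation}\label{level}
\int_{(x,\infty)}\Big((\phi-y)^2-\frac{(y-x)^2}{\kappa}\Big)d\nu(\phi)\geq0.
\end{equation}

By (\ref{cell}), in each good cell with $\phi_Q\leq x$ we can mark a point where $g_y\geq(y-x)^2-o(1)$. The marked points cut $I$ into intervals $E$, each of which has a marked endpoint. By (\ref{sup}),
\begin{equation}\label{each}
\int_E\Big(g_y-\frac{(y-x)^2}{\kappa}\Big)\geq-o(1)|E|.
\end{equation}

Each $E$ consists of unmarked cells and at most two pieces of marked cells. Fix $\theta>0$, and call $E$ long if each of these pieces has length less than $\theta|E|$. If $E$ is not long, it meets a marked cell $Q$ with $|Q|\geq\theta|E|$. Apply (\ref{double}) and (\ref{sup}) to $Q\subset E\cup Q$. Together with (\ref{cell}), they show that $g_{\phi_Q}=o(1)$ on $E$. So every good cell $Q'\subset E$ has $\phi_{Q'}\leq x+o(1)$.

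It follows that the union of the long intervals differs from the union of the good cells with $\phi_Q>x$ by a set of measure at most $2\theta+o(1)$. Sum (\ref{each}) over the long intervals, pass to the limit, and let $\theta\to0$. This proves (\ref{level}).

\emph{Step 3: conclusion.} Let $[-h_0,h_1]$ be the convex hull of the support of $\nu$, so that $h_0,h_1>0$. Let
\[
T(x)=\int(\phi-x)_+^2\,d\nu(\phi).
\]
Then $T'$ is Lipschitz. For almost every $x\in(-h_0,h_1)$, inequality (\ref{level}) with $y=x+u$ says that
\[
T+uT'+\frac{\kappa-1}{2\kappa}u^2T''\geq0\qquad\text{for all }u>0.
\]
Since $T'<0$, this gives $TT''\geq\frac{\kappa}{2(\kappa-1)}T'^2$. Equivalently, $T^p$ is convex on $[-h_0,h_1]$, where $p=\frac{\kappa-2}{2(\kappa-1)}$.

We have $T(h_1)=0$, $T(-h_0)=1+h_0^2$ and $T'(-h_0)=-2h_0$. Comparing $T^p$ with its tangent line at $-h_0$, we get
\[
h_1\geq\frac{1+h_0^2}{2ph_0}-h_0=\frac{\kappa-1+h_0^2}{(\kappa-2)h_0}\geq\frac{2\sqrt{\kappa-1}}{\kappa-2}.
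\]
As $\kappa<4$, this contradicts (\ref{support}).
\end{proof}

\end{document}
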